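\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\absconv}{\mathrm{absconv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\me}{\mathcal{E}}

\begin{document}

\title{\LARGE{Projection constants, Kolmogorov widths,\\ and superspaces of small codimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
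\maketitle

\begin{abstract}
We determine how many dimensions must be added to an $n$-dimensional
normed space to detect that its projection constant is large: $n^\ep$
dimensions suffice for every $\ep>0$, and $n^{o(1)}$ do not. This answers,
in a much stronger form, a question of Oikhberg and Ostrovskii. The same
threshold governs the dependence of Kolmogorov widths on the ambient space.
\end{abstract}

\tableofcontents

\section{Introduction}

For a compact subset $K$ of a real Banach space $X$, the {\it Kolmogorov
$k$-width} of $K$ is
\[
d_k(K,X)=\inf_{L}\ \sup_{x\in K}\ \inf_{z\in L}\|x-z\|,
\]
where $L$ runs over the subspaces of $X$ with $\dim L\le k$. This number
may decrease when $X$ is enlarged \cite{Tik60}. Its infimum over all
superspaces of $X$ is the {\it absolute width} $d_k^a(K)$ of Ismagilov
\cite{Ism74}.

The usual way to compare the two widths is to project the approximating
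subspace back to $X$. For $X\subset Y$, let $\lambda(X,Y)$ be the infimum
of the norms of projections from $Y$ onto $X$, and let
$\lambda(X)=\sup_Y\lambda(X,Y)$ be the {\it absolute projection constant}.
An approximating subspace adds at most $k$ dimensions to $X$, so the
following quantities are the relevant ones.

\begin{definition}
{\rm Let $\dim X=n$. For $k\in\N$ we put
\[
\lambda_k(X)=\sup\{\lambda(X,Y):\ Y\supset X,\ \dim(Y/X)\le k\}.
\]
For $1\le k<n$, we denote by $\rho_k(X)$ the least $\rho$ such that
$d_k(K,X)\le\rho\, d_k^a(K)$ for every compact $K\subset X$.}
\end{definition}

Projecting from $X+L$ onto $X$ gives $\rho_k(X)\le\lambda_k(X)\le\lambda(X)$.
The classical upper bounds are $\lambda(X)\le\sqrt n$ \cite{KS71} and
$\lambda_k(X)\le1+\sqrt k$ \cite{GG71}. We are interested in the reverse
inequalities between these three quantities.

Davis \cite{Dav77} proved that $\lambda_1(X)=1$ implies $\lambda(X)=1$.
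Kobos \cite{Kob26} recently obtained a stable version, valid when
$\lambda_1(X)-1$ is at most a small multiple of $1/n$. For widths,
Ostrovskii \cite{Ost10} found spaces in which $\rho_k$ has the maximal
order $\sqrt k$, and Oikhberg and Ostrovskii \cite{OO13} showed that
$\rho_k$ is large, for suitable $k$, in spaces with small volume ratio. To
treat general spaces, they proposed a scheme resting on the following
question, which they singled out as being of independent interest.

\begin{problem}[{\cite[Problem 5.12]{OO13}}]\label{P:OO}
Let $X_j$ be finite-dimensional spaces with $\lambda(X_j)\to\infty$, and
let $k_j=\lfloor\frac12\dim X_j\rfloor$. Must $\lambda_{k_j}(X_j)$ tend to
infinity? What happens if $\frac12$ is replaced by another positive constant?
\end{problem}

They also asked whether, granted a positive answer, the superspaces can be
used to produce compacts with large ratios of widths. We are not aware of
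an earlier answer to either question. Our main result solves Problem
\ref{P:OO}, and shows that a far smaller codimension is enough. Throughout,
$c$ and $C$ denote positive absolute constants, which may change from line
to line.

\begin{theorem}\label{T:main}
Let $X$ be an $n$-dimensional normed space, and let $k,t\in\N$.
\begin{enumerate}
\item If $k\le n$, then
$\displaystyle\lambda(X)\le C\sqrt{\frac nk\log\frac{2n}k}\ \lambda_k(X)$.
\item If $k\ge n^{1/t}\log(2n)$, then
$\lambda(X)\le\big(C\lambda_k(X)\big)^t$.
\end{enumerate}
\end{theorem}

Since $\lambda(\ell_2^n)\ge\sqrt{2n/\pi}$, neither the factor $\sqrt{n/k}$
in (1) nor the exponent $t$ in (2) can be improved. The power law in (2)
is also the correct one when $\lambda_k(X)$ is bounded, and in the whole
intermediate range.

\begin{theorem}\label{T:sharp}
Suppose $\log^2n\le k\le n$ and $90\le\Lambda\le\sqrt k$. Then
\[
\Lambda^{c\log n/\log k}\ \le\
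\sup\{\lambda(X):\ \dim X=n,\ \lambda_k(X)\le\Lambda\}
\ \le\ \Lambda^{C\log n/\log k}.
\]
\end{theorem}

\begin{corollary}\label{C:threshold}
For a function $k:\N\to\N$, the following are equivalent.
\begin{enumerate}
\item Whenever $\dim X_j=n_j$ and $\lambda(X_j)\to\infty$, we have
$\lambda_{k(n_j)}(X_j)\to\infty$.
\item $\liminf_n\log k(n)/\log n>0$.
\end{enumerate}
\end{corollary}

For widths we prove the following. It gives $\rho_k(X)$ asymptotically,
for every $X$, when $k=o(\sqrt n)$.

\begin{theorem}\label{T:widths}
If $\dim X=n$ and $1\le k<n$, then
\[
\Big(1-\frac{48k\lambda(X)}n\Big)\lambda_k(X)\le\rho_k(X)\le\lambda_k(X).
\]
\end{theorem}

Combined with Theorem \ref{T:main}, this shows that the widths in a
finite-dimensional space are uniformly comparable to the absolute widths
exactly when its projection constant is bounded. Moreover, it is enough to
check a single index.

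\begin{corollary}\label{C:widths}
Let $\dim X=n\ge2$.
\begin{enumerate}
\item $\displaystyle c\sqrt{\frac{\lambda(X)}{\log(2\lambda(X))}}
\le\max_k\rho_k(X)\le\lambda(X)$.
\item Let $0<\ep<1/2$ and $k=\lfloor n^\ep\rfloor$. Then, for every $j$,
\[
\rho_j(X)\le\lambda(X)\le C_\ep\,\rho_k(X)^{\lfloor1/\ep\rfloor+1},
\]
where $C_\ep$ depends only on $\ep$.
\end{enumerate}
On the other hand, if $k(n)=n^{o(1)}$, there are $n$-dimensional spaces
$X_n$ for which $\rho_{k(n)}(X_n)$ is bounded and
$\max_j\rho_j(X_n)\to\infty$.
\end{corollary}

Here is the plan of the paper. Section \ref{s:test} describes projection
constants by trace duality. In Section \ref{s:prop} we show that a dual
witness is controlled by $\lambda_k(X)$ whenever it factors well through a
Hilbert space {\it modulo $X$}. This gives Theorem \ref{T:main}(1). In
Section \ref{s:poly} we dualize this estimate and obtain bounded operators
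which fix $X$ and shrink a prescribed Hilbertian distance to $X$ by a
factor of about $\sqrt k$. A product of $t$ such operators gives Theorem
\ref{T:main}(2). Section \ref{s:examples} contains the examples for
Theorem \ref{T:sharp}, and Section \ref{s:widths} deals with widths.

We write $\ball(X)$ for the closed unit ball of $X$ and $|\cdot|$ for
Hilbert space norms. The operator $x\mapsto f(x)y$ is denoted by
$f\otimes y$.

\section{Projection constants and test systems}\label{s:test}

We start by expressing $\lambda_k$ as an extension constant.

\begin{lemma}\label{L:ext}
Suppose $E\subset F$ and $\dim(F/E)\le k$. Then every operator $T:E\to X$
has an extension $F\to X$ of norm at most $\lambda_k(X)\|T\|$.
\end{lemma}

\begin{proof}
Embed $X$ into $\ell_\infty(I)$, and extend $T$ to
$\tilde T:F\to\ell_\infty(I)$ with the same norm. The space $X$ has
codimension at most $k$ in $X+\tilde T(F)$. Compose $\tilde T$ with a
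minimal projection from this space onto $X$.
\end{proof}

Taking $T=I_X$, we see that $\lambda_k(X)$ is the best constant in this
lemma. Consequently $\lambda_k(X')\le d(X,X')\lambda_k(X)$, where $d$ is
the Banach--Mazur distance, and
$\lambda_k(X\oplus_\infty\ell_\infty^m)=\lambda_k(X)$. The same holds for
$\lambda$.

We use the following standard facts about the nuclear norm $\nu_1$ and the
$2$-summing norm $\pi_2$ of operators between finite-dimensional spaces,
see \cite{Tom89}.
\begin{itemize}
\item[(F1)] In trace duality, $\nu_1$ is dual to the operator norm, and
$\pi_2$ is dual to itself.
\item[(F2)] $\nu_1(ST)\le\pi_2(S)\pi_2(T)$ and
$\pi_2(T)\le\sqrt{\rank T}\,\|T\|$. If $T$ is defined on $\ell_\infty^N$,
then $\nu_1(T)=\sum_i\|Te_i\|$.
\item[(F3)] Every $T$ factors through a Hilbert space as $T=AT_0$, with
$\pi_2(T_0)\le1$ and $\|A\|\le\pi_2(T)$.
\end{itemize}

\begin{definition}
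{\rm Let $X\subset Y$. A {\it test system} in $Y$ is a finite family
$(f_i,y_i)_{i=1}^N$ in $X^*\times\ball(Y)$ such that the operator
$u=\sum_if_i\otimes y_i$ maps $X$ into $X$. We call $N$ its {\it length},
$\sum_i\|f_i\|$ its {\it weight}, and $\tr u$ its {\it trace}.}
\end{definition}

\begin{lemma}\label{L:dual}
A test system in $Y$ of weight $w$ satisfies $|\tr u|\le w\lambda(X,Y)$.
If $\dim Y<\infty$, there is one of weight at most $1$ and trace
$\lambda(X,Y)$.
\end{lemma}

\begin{proof}
For any projection $P:Y\to X$ we have $\tr u=\sum_if_i(Py_i)$, which gives
the first claim. For the second, $\lambda(X,Y)$ is the distance from $P$
to the space of operators $Y\to X$ vanishing on $X$. In trace duality, the
annihilator of this space consists of the operators $X\to Y$ with range in
$X$. Apply the Hahn--Banach theorem and (F1).
\end{proof}

To shorten test systems, we use the recent sparsification theorem of Reis
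and Rothvoss.

\begin{theorem}[{\cite[Theorem 1]{RR26}}]\label{T:RR}
Let $a_1,\dots,a_m$ be linear functionals on $\R^n$, and let $0<\eta\le1$.
There are $w_i\ge0$, at most $Cn/\eta^2$ of them nonzero, such that for
all $x\in\R^n$
\[
(1-\eta)\sum_i|a_i(x)|\le\sum_iw_i|a_i(x)|\le(1+\eta)\sum_i|a_i(x)|.
\]
\end{theorem}

\begin{lemma}\label{L:short}
Let $\dim X=n$, let $Y\supset X$ be $1$-injective, and let $0<\ep<1$.
There is a test system in $Y$ of weight at most $1$, length at most
$Cn/\ep^2$, and trace at least $(1-\ep)\lambda(X)$. In particular,
$\lambda_k(X)\ge(1-\ep)\lambda(X)$ for $k\ge Cn/\ep^2$.
\end{lemma}

\begin{proof}
Put $\eta=\ep/3$. By compactness, $\lambda(X)$ is the supremum of
$\lambda(X,Y_0)$ over finite-dimensional superspaces $Y_0$. So some
superspace contains a test system $(f_i,y_i)$ of weight at most $1$ with
$\tr u\ge(1-\eta)\lambda(X)$. Note that $\|ux\|\le\sum_i|f_i(x)|$.

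Apply Theorem \ref{T:RR} to the functionals $(x,s)\mapsto f_i(x)+s\|f_i\|$
on $X\oplus\R$. Let $\sigma$ be the support of $(w_i)$, and define
$R:X\to\ell_1^\sigma$ by $Rx=(w_if_i(x))_{i\in\sigma}$. Then
\[
(1-\eta)\|ux\|\le\|Rx\|_1\quad\hbox{and}\quad\sum_iw_i\|f_i\|\le1+\eta.
\]
By the injectivity of $Y$, there is a contraction $M:\ell_1^\sigma\to Y$
with $MR=(1-\eta)u$. The family $(w_if_i/(1+\eta),Me_i)_{i\in\sigma}$ is a
test system of weight at most $1$. Its trace is at least
$(1-\eta)^2(1+\eta)^{-1}\lambda(X)\ge(1-\ep)\lambda(X)$. The last
assertion follows from Lemma \ref{L:dual}, applied to the span of $X$ and
the vectors $Me_i$.
\end{proof}

\begin{remark}
{\rm The earlier theorem of Talagrand \cite{Tal90} gives Theorem
\ref{T:RR} with $n\log n$ in place of $n$. That version is enough for
Theorem \ref{T:sharp}, for Corollary \ref{C:threshold}, and hence for the
answer to Problem \ref{P:OO}. We need \cite{RR26} only to avoid additional
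logarithms in Theorem \ref{T:main} and Corollary \ref{C:widths}(1).}
\end{remark}

\section{Superspaces of proportional codimension}\label{s:prop}

Lemma \ref{L:short} does not reach codimension less than $n$. One could
try to discard further terms, as is done for subspaces of $\ell_1^N$ in
\cite{BKT89} and \cite{JS03}. We proceed differently: we keep the
functionals $f_i$, and enlarge the subspace of $\ell_1^N$ which they define.

\begin{proposition}\label{P:hilb}
Let $(f_i,y_i)_{i=1}^N$ be a test system in $Y$ of weight $w$, and let
$\dim X=n$. Suppose that there are a Hilbert space $H$, an operator
$A:H\to Y$, and vectors $h_i\in\ball(H)$ such that $y_i-Ah_i\in X$ for all
$i$. Then
\begin{equation}\label{E:hilb}
|\tr u|\le w\,\lambda_k(X)\Big(1+C\|A\|\sqrt{\frac{\log(2+N/k)}k}\,\Big).
\end{equation}
If $k\le n$ and $\|A\|\le\sqrt{k/\log(2n)}$, then
$|\tr u|\le Cw\lambda_k(X)$, regardless of $N$.
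\end{proposition}

The next lemma is a form of the estimates of Garnaev--Gluskin \cite{GG84}
and Carl--Pajor \cite{CP88}. We include the short proof by Maurey's
empirical method; compare \cite{Oli16}.

\begin{lemma}\label{L:GG}
For $h_1,\dots,h_N\in\ball(H)$ and $k\in\N$, there is a linear map
$\Gamma:H\to\R^k$ such that
\[
|h|\le C\sqrt{\frac{\log(2+N/k)}k}\quad\hbox{for all }
h\in\ker\Gamma\cap\absconv(h_1,\dots,h_N).
\]
\end{lemma}

\begin{proof}
We may assume $k<N$, since otherwise $\Gamma$ can be taken injective on
the span of the $h_i$. By the Johnson--Lindenstrauss lemma \cite{JL84},
there is an absolute $c_1>0$ such that any set of at most $e^{c_1k}$
vectors admits a linear $\Gamma:H\to\ell_2^k$ with
$|h|\le|\Gamma h|\le2|h|$ on this set.

Put $s=\lfloor c_0k/\log(2+N/k)\rfloor$, where $c_0$ is a small absolute
constant. If $s=0$, take $\Gamma=0$. Otherwise, consider all averages of
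$s$ vectors from $\{\pm h_i\}$, repetitions allowed. Their number is at
most $\binom{2N+s-1}{s}\le(3eN/s)^s$, and this is at most $e^{c_1k}$ if
$c_0$ is small enough. Choose $\Gamma$ for this set.

Let $h\in\ker\Gamma\cap\absconv(h_i)$. Take independent copies
$\xi_1,\dots,\xi_s$ of a random vector with values in $\{\pm h_i\}$ and
mean $h$, and let $\bar\xi$ be their average. The vectors $\Gamma\xi_j$
have mean zero, so
\[
|h|^2\le\expect|\bar\xi|^2\le\expect|\Gamma\bar\xi|^2
=\frac1s\,\expect|\Gamma\xi_1|^2\le\frac4s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:hilb}]
We may assume that $w=1$ and that all $f_i$ are nonzero. Consider the
subspace $H_0=\{\sum_if_i(x)h_i:x\in X\}$. Since
\[
A\sum_if_i(x)h_i=ux-\sum_if_i(x)(y_i-Ah_i)\in X,
\]
we have $A(H_0)\subset X$. So the assumptions still hold if each $h_i$ is
replaced by its component orthogonal to $H_0$. After this replacement,
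with $x_i=y_i-Ah_i\in X$, we have
\begin{equation}\label{E:norm}
\sum_if_i\otimes h_i=0\quad\hbox{and}\quad u=\sum_if_i\otimes x_i.
\end{equation}

Let $\Gamma$ be given by Lemma \ref{L:GG}, and set
\[
E=\Big\{a\in\ell_1^N:\ \Gamma\sum_ia_ih_i=0\Big\}.
\]
This subspace has codimension at most $k$. By \eqref{E:norm}, it contains
$(f_i(x))_{i=1}^N$ for every $x\in X$. Define $T:E\to X$ by
$Ta=\sum_ia_ix_i$. Then
\[
\|Ta\|\le\Big\|\sum_ia_iy_i\Big\|+\|A\|\,\Big|\sum_ia_ih_i\Big|
\le\Big(1+C\|A\|\sqrt{\frac{\log(2+N/k)}k}\,\Big)\|a\|_1.
\]
By Lemma \ref{L:ext}, $T$ extends to $\tilde T:\ell_1^N\to X$ with
$\|\tilde T\|\le\lambda_k(X)\|T\|$. Now $u=\sum_if_i\otimes\tilde Te_i$,
hence $|\tr u|\le\|\tilde T\|$. This proves \eqref{E:hilb}.

For the second assertion, we pass to a random system of polynomial length.
Put $b=\max\{1,\|A\|\}$ and $r=\lceil b^2n^2\rceil$, so that
$r+n\le4n^3$. Choose indices $i_1,\dots,i_r$ independently, the index $i$
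having probability $\|f_i\|$. Let
\[
\phi_j=\frac{f_{i_j}}{r\|f_{i_j}\|},\qquad
D=\sum_{j=1}^r\phi_j\otimes h_{i_j}.
\]
By \eqref{E:norm}, $\expect|Dx|^2\le\|x\|^2/r$ for $x\in X$.

Fix an Auerbach basis $(z_l,z_l^*)_{l=1}^n$ of $X$. For each $l$ with
$Dz_l\ne0$, put
\[
f_l'=b|Dz_l|\,z_l^*,\qquad h_l'=-\frac{Dz_l}{b|Dz_l|},\qquad y_l'=Ah_l'.
\]
Then $h_l'\in\ball(H)$, $y_l'\in\ball(Y)$, and
$\sum_lf_l'\otimes h_l'=-D$. Therefore
\[
\sum_j\phi_j\otimes y_{i_j}+\sum_lf_l'\otimes y_l'
=\sum_j\phi_j\otimes x_{i_j}.
\]
So the pairs $(\phi_j,y_{i_j})$ and $(f_l',y_l')$ form a test system of
length at most $4n^3$, which satisfies the assumptions with the same $A$.
Its expected trace is $\tr u$, and its expected weight is at most
$1+bn/\sqrt r\le2$. By \eqref{E:hilb} and the bound on $\|A\|$, the
modulus of its trace is at most $C\lambda_k(X)$ times its weight. Take
expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
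By Lemma \ref{L:short}, there is a test system of weight at most $1$,
length $N\le Cn$, and trace at least $\lambda(X)/2$. Take $H=\ell_2^N$,
$h_i=e_i$, and $Ae_i=y_i$. Then $\|A\|\le\sqrt N$, and \eqref{E:hilb}
gives the result.
\end{proof}

\begin{problem}
Is the logarithm in Theorem \ref{T:main}(1) necessary?
\end{problem}

\section{Superspaces of polynomially small codimension}\label{s:poly}

Proposition \ref{P:hilb} asks for a Hilbertian factorization of the
vectors $y_i$ only modulo $X$. For this reason, its dual form produces
operators which fix $X$ {\it exactly}, and such operators can be composed.

\begin{proposition}\label{P:step}
Let $X$ be an $n$-dimensional subspace of $Y=\ell_\infty^N$, let $k\le n$,
and put $\ep=\sqrt{\log(2n)/k}$. Suppose that $V$ is an operator from $Y$
to a finite-dimensional Hilbert space $H$, with $V|_X=0$. Then there is an
operator $R:Y\to Y$ such that $Rx=x$ for $x\in X$, and
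\[
\|R\|\le C\lambda_k(X),\qquad\pi_2(VR)\le C\lambda_k(X)\,\ep\,\pi_2(V).
\]
\end{proposition}

\begin{proof}
We may assume that $\pi_2(V)=1$. Equip the space of pairs $(S,S')$, where
$S:Y\to Y$ and $S':Y\to H$, with the norm $\max\{\|S\|,\pi_2(S')/\ep\}$.
Let $\delta$ be the distance from $(I,V)$ to the subspace
\[
\{(S,VS):\ S|_X=0\}.
\]
It suffices to prove $\delta\le C\lambda_k(X)$, for then we can take
$R=I-S$.

By the Hahn--Banach theorem and (F1), there are $M:Y\to Y$ and $U:H\to Y$
such that
\[
\nu_1(M)+\ep\pi_2(U)\le1,\qquad\tr(M+UV)=\delta,
\]
and $\tr\big(S(M+UV)\big)=0$ whenever $S|_X=0$. Testing the last condition
on operators of rank one, we see that $M+UV$ has range in $X$. Since
$V|_X=0$, the operator $u=M|_X$ maps $X$ into $X$, and $\tr u=\delta$.

By (F3), $U=AU_0$, where $U_0$ takes values in a Hilbert space,
$\pi_2(U_0)\le1$, and $\|A\|\le1/\ep$. By (F2),
\[
\sum_i\|Me_i\|\le1\quad\hbox{and}\quad\sum_i|U_0Ve_i|=\nu_1(U_0V)\le1.
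\]
Let $\mu_i=\|Me_i\|+|U_0Ve_i|$. For each $i$ with $\mu_i>0$, put
\[
f_i=\mu_ie_i^*|_X,\qquad y_i=\frac{Me_i}{\mu_i},\qquad
h_i=-\frac{U_0Ve_i}{\mu_i}.
\]
Then $(f_i,y_i)$ is a test system of weight at most $2$ and trace
$\delta$. Moreover, $|h_i|\le1$ and $y_i-Ah_i=(M+UV)e_i/\mu_i\in X$. The
second assertion of Proposition \ref{P:hilb} gives
$\delta\le C\lambda_k(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
If $k\ge n$, apply part (1) to $\lambda_n(X)\le\lambda_k(X)$. So assume
$k<n$. Every finite-dimensional space is within distance $2$ of a subspace
of some $\ell_\infty^N$, so we may also assume that
$X\subset Y=\ell_\infty^N$.

By Lemma \ref{L:short}, there is a test system $(f_i,y_i)_{i=1}^m$ in $Y$
of weight at most $1$, with $m\le Cn$ and $\tr u\ge\lambda(X)/2$. We may
assume $\mu_i=\|f_i\|>0$. Extend each $f_i$ to $Y$ with the same norm, and
define $G:Y\to\ell_2^m$ and $D:\ell_2^m\to Y$ by
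\[
Gy=\big(\mu_i^{-1/2}f_i(y)\big)_{i=1}^m,\qquad De_i=\mu_i^{1/2}y_i.
\]
Then $\pi_2(G)\le1$, $\|D\|\le1$, and $DG=\sum_if_i\otimes y_i$ extends
$u$. Let $\Pi$ be the orthogonal projection onto $G(X)$, and put
$V=(I-\Pi)G$. Then $V|_X=0$ and $\pi_2(V)\le1$.

Apply Proposition \ref{P:step} to $V$, obtaining $R_1$. The operator
$VR_1$ again vanishes on $X$, so we can apply the proposition to it,
obtaining $R_2$, and so on. The product $R=R_1R_2\cdots R_t$ fixes $X$,
and
\[
\|R\|\le\big(C\lambda_k(X)\big)^t,\qquad
\pi_2(VR)\le\big(C\lambda_k(X)\big)^t\ep^t.
\]

The operator $D\Pi GR=DGR-DVR$ has range in $DG(X)\subset X$, and
coincides with $u$ on $X$. Hence its trace is $\tr u$. Furthermore,
\[
|\tr(DGR)|=\Big|\sum_if_i(Ry_i)\Big|\le\|R\|,\qquad
|\tr(DVR)|\le\pi_2(D)\pi_2(VR)\le\sqrt m\,\pi_2(VR).
\]
Therefore
\[
\lambda(X)\le2\big(C\lambda_k(X)\big)^t\big(1+\sqrt m\,\ep^t\big).
\]
The assumption on $k$ means that $\ep^t\le n^{-1/2}$. Since $m\le Cn$, the
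proof is complete.
\end{proof}

\section{Spaces whose projection constants are invisible in small
codimension}\label{s:examples}

The lower bound in Theorem \ref{T:sharp} comes from the following examples.

\begin{theorem}\label{T:example}
Let $p\ge3$, $k$, $L$, $d$, and $v$ be positive integers such that
\[
d\ge8\cdot10^4k^2p^8\log(8v)\quad\hbox{and}\quad v\ge36(p^2d)^{2L+2}.
\]
Then there is a space $X$ of dimension $(d-1)v$ with
\[
\lambda_k(X)\le10p^2\quad\hbox{and}\quad\lambda(X)\ge\frac{(p-1)^L}{40p}.
\]
\end{theorem}

The space $X$ is the kernel of the incidence matrix of a random
hypergraph. Expansion will let us solve the corresponding equations
linearly on each $k$-dimensional space of right-hand sides. The absence of
short cycles will prevent us from doing so on all right-hand sides at once.

Let $\Omega=\{1,\dots,v\}$ be the set of {\it vertices}, and
$\me=\{1,\dots,d\}\times\Omega$ the set of {\it edges}. Choose independent
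uniformly distributed permutations $\tau_{ij}$ of $\Omega$, for $i\le d$
and $j\le p$. An {\it incidence} is a pair $(e,j)$ with $e=(i,x)\in\me$
and $j\le p$. It is {\it located} at the vertex $\tau(e,j)=\tau_{ij}(x)$.
Its {\it partners} are the $p-1$ incidences $(e,l)$ with $l\ne j$. Exactly
$pd$ incidences are located at each vertex.

Put $Y=\ell_\infty(\me)$. Define $\partial:Y\to\ell_\infty(\Omega)$ and
$\nabla:\ell_\infty(\Omega)\to Y$ by
\[
\partial y(a)=\frac1{pd}\sum_{\tau(e,j)=a}y(e),\qquad
\nabla g(e)=\sum_{j=1}^pg(\tau(e,j)),
\]
and let $X=\ker\partial$. We have $\|\partial\|=1$,
$\partial\one=\one$, and $\partial\nabla=I+(p-1)W$, where $W$ is the
symmetric stochastic matrix
\[
W_{ab}=\frac{\#\{(e,j,l):\ j\ne l,\ \tau(e,j)=a,\ \tau(e,l)=b\}}{pd(p-1)}.
\]
Denote by $J$ the orthogonal projection of $\ell_2(\Omega)$ onto the
constants, and put $\gamma=(100kp^4)^{-1}$.

Given a vertex $a$, explore the hypergraph breadth-first. The vertex $a$
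has level $0$. For each vertex of level $j\le L$, reveal the edges of its
unexplored incidences. Then reveal the other $p-1$ vertices of each of
these edges, and give them level $j+1$. We call $a$ {\it regular} if this
process never returns to a vertex or an edge already found.

\begin{lemma}\label{L:random}
The permutations can be chosen so that $\|W-J\|_{2\to2}\le\gamma$ and at
least half of the vertices are regular.
\end{lemma}

\begin{proof}
We have $W=\frac1d\sum_iW_i$, where $W_i$ accounts for the edges $(i,x)$.
The $W_i$ are independent symmetric stochastic matrices with mean $J$, and
$\|W_i-J\|_{2\to2}\le1$. The matrix Hoeffding inequality
\cite[Theorem 1.3]{Tro12} gives
\[
\prob\big(\|W-J\|_{2\to2}>\gamma\big)\le2v\,e^{-d\gamma^2/8}\le\frac14.
\]

The exploration from $a$ reveals at most $\Delta=2(p^2d)^{L+1}$ values of
the permutations or their inverses. Given the past, each new value is
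uniformly distributed over at least $v-\Delta$ possibilities, of which at
most $\Delta$ lead to a vertex or an edge already found. Since
$v\ge9\Delta^2$, the vertex $a$ fails to be regular with probability at
most $\Delta^2/(v-\Delta)\le1/8$. By Markov's inequality, the probability
that more than half of the vertices fail is at most $1/4$.
\end{proof}

Fix such permutations. The next proof uses a peeling argument of the kind
familiar from expander codes \cite{SS96}.

\begin{lemma}\label{L:peel}
Suppose $D\subset\Omega$ and $|D|\le16k^2p^2\gamma^2v$. Then there are
nonnegative functions $y_b\in Y$ and $r_b\in\ell_\infty(\Omega)$, for
$b\in D$, such that
\[
\partial y_b=\one_{\{b\}}+r_b,\qquad\sum_{b\in D}y_b\le2p,\qquad
\sum_{b\in D}r_b\le\frac1{8p}.
\]
\end{lemma}

\begin{proof}
For a nonempty $D'\subset D$, let
$N(D')=\{a:\ W\one_{D'}(a)>1/(16p^2)\}$. We have
\[
\|W\one_{D'}\|_2^2\le\frac{|D'|^2}v+\gamma^2|D'|\le17k^2p^2\gamma^2|D'|,
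\]
and therefore
\[
|N(D')|\le256\cdot17\,k^2p^6\gamma^2|D'|\le\frac{|D'|}{2p}.
\]
So at most $(p-1)pd\,|N(D')|\le pd\,|D'|/2$ incidences have a partner
located in $N(D')$. Hence, for some $b\in D'$, there is a set $I_b$ of at
least $pd/2$ incidences located at $b$, none of which has a partner
located in $N(D')$.

Start with $D'=D$, choose $b$ and $I_b$ in this way, remove $b$ from $D'$,
and repeat until $D'$ is empty. Put
\[
y_b=\frac{pd}{|I_b|}\sum_{(e,j)\in I_b}\one_{\{e\}},\qquad
r_b=\frac1{|I_b|}\sum_{(e,j)\in I_b}\ \sum_{l\ne j}\one_{\{\tau(e,l)\}}.
\]
Then $\partial y_b=\one_{\{b\}}+r_b$. The sets $I_b$ are disjoint and each
edge has $p$ incidences, so $\sum_by_b\le2p$. Also
$r_b(a)\le2pW_{ab}$ for all $a$.

Fix a vertex $a$ with $\sum_br_b(a)>0$, and consider the first step at
which the chosen $b$ has $r_b(a)>0$. If $D'$ is the current set at this
step, then $a\notin N(D')$. All vertices contributing to $\sum_br_b(a)$
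belong to $D'$, so
\[
\sum_br_b(a)\le2p\,W\one_{D'}(a)\le\frac1{8p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:lift}
For each subspace $F\subset\ell_\infty(\Omega)$ with $\dim F\le k$, there
is an operator $S:F\to Y$ with $\partial Sg=g$ for $g\in F$, and
$\|S\|\le4p+8p^2$.
\end{lemma}

\begin{proof}
We first find $S_F:F\to Y$ such that
\begin{equation}\label{E:half}
\|S_F\|\le2p+4p^2\quad\hbox{and}\quad
\|g-\partial S_Fg\|_\infty\le\tfrac12\|g\|_\infty\quad(g\in F).
\end{equation}
Write $Jg=\bar g\one$ with $\bar g\in\R$, and let
$S_1g=\nabla g-(p-1)\bar g\one$. Then $\|S_1\|\le2p$, and
\[
g':=g-\partial S_1g=-(p-1)(W-J)g.
\]
Thus $\|g'\|_\infty\le2p\|g\|_\infty$ and
$\|g'\|_2\le p\gamma\sqrt v\,\|g\|_\infty$.

Take an Auerbach basis $(g_i)$ of $F$, and put $\Phi=\sum_i|g_i'|$. Then
$|g'|\le\Phi$ for all $g\in\ball(F)$, and
$\|\Phi\|_2\le kp\gamma\sqrt v$. So Lemma \ref{L:peel} applies to the set
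$D=\{\Phi>1/4\}$. Define
\[
S_Fg=S_1g+\sum_{b\in D}g'(b)y_b.
\]
Then $\|S_F\|\le2p+4p^2$. For $g\in\ball(F)$ we have
\[
\|g-\partial S_Fg\|_\infty
=\Big\|g'\one_{\Omega\setminus D}-\sum_{b\in D}g'(b)r_b\Big\|_\infty
\le\frac14+\frac{2p}{8p}=\frac12,
\]
which proves \eqref{E:half}.

Now put $F_0=F$, $T_j=I-\partial S_{F_j}$, and $F_{j+1}=T_j(F_j)$. All
these spaces have dimension at most $k$. The operator
$S=\sum_{j\ge0}S_{F_j}T_{j-1}\cdots T_0$ has the required properties.
\end{proof}

For the lower bound we use functions decaying geometrically along a tree.
Such functions were used in \cite{GMM22} to study kernels of sparse random
matrices.

\begin{lemma}\label{L:nolift}
Every linear right inverse $S:\ell_\infty(\Omega)\to Y$ of $\partial$
satisfies $\|S\|\ge\frac p2(p-1)^L$.
\end{lemma}

\begin{proof}
Let $a$ be regular. Put $\phi(b)=(1-p)^{-j}$ if $b$ has level $j\le L$ in
the exploration from $a$, and $\phi(b)=0$ for all other vertices. An edge
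meeting the support of $\phi$ has one vertex of some level $j\le L$, and
$p-1$ vertices of level $j+1$. On this edge, $\nabla\phi$ vanishes if
$j<L$, and has modulus $(p-1)^{-L}$ if $j=L$. So for $y=S\one_{\{a\}}$,
\[
1=\sum_b\phi(b)\,\partial y(b)=\frac1{pd}\sum_e\nabla\phi(e)\,y(e)
\le\frac{(p-1)^{-L}}{pd}\sum_e|y(e)|.
\]
Summing over the regular vertices, we obtain
\[
\frac v2\,pd\,(p-1)^L\le\sum_{e\in\me}\sum_{a\in\Omega}|S\one_{\{a\}}(e)|
\le dv\,\|S\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
By Lemma \ref{L:lift}, each $g\in\ell_\infty(\Omega)$ has a preimage under
$\partial$ of norm at most $10p^2\|g\|_\infty$. In particular,
$\dim X=dv-v$.

Suppose $X\subset Y'$ and $\dim(Y'/X)\le k$. Extend the inclusion
$X\to Y$ to a contraction $T:Y'\to Y$. The space $F=\partial T(Y')$ has
dimension at most $k$. If $S$ is given by Lemma \ref{L:lift}, then
$T-S\partial T$ is a projection from $Y'$ onto $X$. Its norm is at most
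$1+4p+8p^2\le10p^2$.

If $P:Y\to X$ is a projection, then $S(\partial y)=(I-P)y$ defines a
linear right inverse of $\partial$ with
$\|S\|\le10p^2(1+\|P\|)\le20p^2\|P\|$. Lemma \ref{L:nolift} now gives the
lower bound for $\lambda(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Put $\ell=\log n/\log k\ge1$, and note that $k\ge8100$. We have
$\log(2n)\le2\sqrt k\le k^{2/3}$. So Theorem \ref{T:main}(2) applies with
$t=\lceil3\ell\rceil$, and gives the upper bound.

For the lower bound, take
\[
p=\lfloor\sqrt{\Lambda/10}\rfloor\ge3,\qquad
d=\lceil8\cdot10^4k^2p^8\log(8n)\rceil,\qquad v=\lfloor n/d\rfloor.
\]
Then $p^2d\le k^C$, $p-1\ge\Lambda^c$, and $40p\le\Lambda^2$. Hence, if
$\ell$ exceeds a sufficiently large absolute constant $\ell_0$, Theorem
\ref{T:example} applies with some $L\ge c\ell$. It yields a space $X$ with
$\dim X\le n$, $\lambda_k(X)\le\Lambda$, and
$\lambda(X)\ge\Lambda^{c\ell}$. If $\ell\le\ell_0$, take instead
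$X=\ell_2^r$ with $r=\lfloor\Lambda^2\rfloor\le n$. Then
$\sqrt\Lambda\le\lambda(X)\le\Lambda$. In both cases, adding an
$\ell_\infty^m$ summand makes the dimension equal to $n$ without changing
the projection constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:threshold}]
If $\lambda(X_j)\to\infty$, then $n_j\to\infty$. So (2) implies (1) by
Theorem \ref{T:main}(2). If (2) fails, choose $n_j\to\infty$ with
$\log k(n_j)/\log n_j\to0$. Apply Theorem \ref{T:sharp} with $\Lambda=90$
and with $\max\{k(n_j),\lceil\log^2n_j\rceil\}$ in place of $k$. For large
$j$ we get $n_j$-dimensional spaces $X_j$ with
$\lambda_{k(n_j)}(X_j)\le90$ and $\lambda(X_j)\to\infty$.
\end{proof}

\section{From projection constants to widths}\label{s:widths}

Suppose $\dim(Y/X)=k$, and let $P:Y\to X$ be a projection. The set
$K=P(\ball(Y))$ lies within distance $1$ of the $k$-dimensional space
$\ker P$. Thus $d_k^a(K)\le1$, and
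\begin{equation}\label{E:proj}
d_k\big(P(\ball(Y)),X\big)\le\rho_k(X).
\end{equation}
Compacts of this form were used in \cite{Ost10}. The last step of the
scheme of \cite{OO13} asks for a choice of $P$ which makes the left-hand
side large. We take $P$ to be very large along a subspace which a given
test system does not see.

\begin{lemma}\label{L:blind}
Let $\dim(Y/X)=k$, and let $(f_i,y_i)$ be a test system in $Y$ of weight
$w$. Suppose that all $f_i$ vanish on a $k$-dimensional subspace
$Z\subset X$. Then
\[
|\tr u|\le w\,\sup_Pd_k\big(P(\ball(Y)),X\big),
\]
where $P$ runs over the projections from $Y$ onto $X$.
\end{lemma}

\begin{proof}
The supremum is finite by \eqref{E:proj}. Let $\rho$ be any larger number.
Fix a projection $P:Y\to X$, and an operator $S$ from $Y$ onto $Z$ with
kernel $X$. For each $s>0$, the operator $P+sS$ is a projection onto $X$.
So there is a subspace $L_s\subset X$ with $\dim L_s\le k$ and
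\begin{equation}\label{E:Ls}
(P+sS)\ball(Y)\subset L_s+\rho\ball(X).
\end{equation}
We let $s\to\infty$. The $O$-terms below may depend on everything except
$s$.

Choose a basis of $Z$ in $S(\ball(Y))$. By \eqref{E:Ls}, each of its
vectors is within $O(1/s)$ of $L_s$. Hence there is an operator
$D_s:Z\to X$ with $\|D_s\|=O(1/s)$ and $(I+D_s)Z\subset L_s$. For large
$s$ the map $I+D_s$ is injective, so $(I+D_s)Z=L_s$. Thus we can write
\[
Py_i+sSy_i=z_i+D_sz_i+b_i,\qquad z_i\in Z,\quad\|b_i\|\le\rho.
\]
Since $(I+D_s)(z_i-sSy_i)=Py_i-b_i-sD_sSy_i=O(1)$, we have
$z_i=sSy_i+O(1)$. Applying $f_i$, which vanishes on $Z$, we get
\[
f_i(Py_i)=s\,f_i(D_sSy_i)+f_i(b_i)+O(1/s).
\]
Now sum over $i$. The left-hand sides add up to $\tr u$. Also
$\sum_if_i(D_sSy_i)=\tr(D_sSu)=0$, because $S$ vanishes on $X$. Therefore
$|\tr u|\le w\rho+O(1/s)$.
\end{proof}

It remains to make the functionals of a test system vanish on a
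$k$-dimensional subspace. We use a random selection, similar to the one by
which Bourgain \cite{Bou82} found large copies of $\ell_\infty^k$ in spaces
with small projection constant.

\begin{lemma}\label{L:drop}
Let $\dim X=n$, and suppose that $\delta=24k\lambda(X)/n\le1$. If
$f_i\in X^*$ and $\sum_i\|f_i\|\le1$, then there is a projection $\Pi$ on
$X$ of rank $k$ with $\sum_i\|f_i\circ\Pi\|\le\delta$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_N\in\ball(X^*)$ with $\|x\|\le2\max_j|g_j(x)|$ for
$x\in X$. The inverse of the resulting embedding $X\to\ell_\infty^N$
extends to an operator $\ell_\infty^N\to X$ of norm at most $2\lambda(X)$.
The images $x_j$ of the unit vectors satisfy
\[
I_X=\sum_jg_j\otimes x_j,\qquad
\sum_j|f(x_j)|\le2\lambda(X)\|f\|\quad(f\in X^*).
\]
The numbers $a_j=g_j(x_j)$ add up to $n$. Let $(g,z)$ be the random pair
which equals $(g_j,x_j/a_j)$ with probability proportional to
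$\max\{a_j,0\}$. Then $g(z)=1$, and
$\expect|f(z)|\le2\lambda(X)\|f\|/n$ for each fixed $f\in X^*$.

Take $2k$ independent copies $(g^l,z^l)$ of this pair, and put
\[
\sigma_l=\sum_{m\ne l}|g^l(z^m)|+k\sum_i|f_i(z^l)|.
\]
Then $\expect\sigma_l\le6k\lambda(X)/n=\delta/4$. So, for some
realization, at least $k$ indices satisfy $\sigma_l\le\delta/2$. Keep $k$
of them and discard the others.

The $k\times k$ matrix $G=(g^l(z^m))_{l,m}$ has unit diagonal, and its
off-diagonal absolute row sums are at most $1/2$. Hence
$\|G^{-1}\|_{\infty\to\infty}\le2$. The formula
\[
\Pi x=\sum_{m,l}(G^{-1})_{ml}\,g^l(x)\,z^m
\]
defines a projection of rank $k$, and
\[
\sum_i\|f_i\circ\Pi\|\le2\sum_m\sum_i|f_i(z^m)|
\le\frac2k\sum_m\sigma_m\le\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:widths}]
The upper bound was noted in the Introduction. For the lower bound we may
assume that $\delta=24k\lambda(X)/n\le1/2$.

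Let $\dim(Y/X)=k$. By Lemma \ref{L:dual}, there is a test system
$(f_i,y_i)$ in $Y$ of weight at most $1$ and trace $\lambda(X,Y)$. Let
$\Pi$ be given by Lemma \ref{L:drop}. The test system $(f_i\circ\Pi,y_i)$
has weight at most $\delta$, so its trace is at most $\delta\lambda(X,Y)$.
Therefore the test system $(f_i\circ(I-\Pi),y_i)$ has weight at most
$1+\delta$ and trace at least $(1-\delta)\lambda(X,Y)$. Its functionals
vanish on the range of $\Pi$. By Lemma \ref{L:blind} and \eqref{E:proj},
\[
\rho_k(X)\ge\frac{1-\delta}{1+\delta}\,\lambda(X,Y)
\ge(1-2\delta)\lambda(X,Y).
\]
Any superspace of smaller codimension is contained in one of codimension
$k$, so taking the supremum over $Y$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:widths}]
Write $\lambda=\lambda(X)$, and recall that
$1\le\rho_j(X)\le\lambda\le\sqrt n$.

(1) If $n<100\lambda$, then $\lambda<100$ and there is nothing to prove.
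Otherwise take $k=\lfloor n/(100\lambda)\rfloor$, so that
$n/k\le200\lambda$. By Theorems \ref{T:widths} and \ref{T:main}(1),
\[
\rho_k(X)\ge\frac12\lambda_k(X)\ge c\sqrt{\frac\lambda{\log(2\lambda)}}.
\]

(2) Let $t=\lfloor1/\ep\rfloor+1$. If $n$ is large enough in terms of
$\ep$, then $n^{1/t}\log(2n)\le k\le\sqrt n/100$. Theorem \ref{T:widths}
gives $\lambda_k(X)\le2\rho_k(X)$, and Theorem \ref{T:main}(2) applies.
For the remaining $n$, use $\lambda\le\sqrt n$.

For the last assertion, take the spaces from the proof of Corollary
\ref{C:threshold}. They satisfy $\rho_{k(n)}(X_n)\le90$ and
$\lambda(X_n)\to\infty$, so (1) applies.
\end{proof}

\begin{remark}
{\rm The proof shows that all steps of the scheme proposed in
\cite[Section 5]{OO13} can be carried out. If $\lambda(X_j)\to\infty$,
there are superspaces $Y_j$ with $k_j=\dim(Y_j/X_j)=o(\dim X_j)$, and
projections $P_j:Y_j\to X_j$, such that the compacts
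$K_j=P_j(\ball(Y_j))$ satisfy $d_{k_j}^a(K_j)\le1$ and
$d_{k_j}(K_j,X_j)\to\infty$.}
\end{remark}

\begin{problem}
What is the supremum of the exponents $\alpha$ for which
$\max_k\rho_k(X)\ge c_\alpha\lambda(X)^\alpha$ holds for all
finite-dimensional $X$ with $\dim X\ge2$? By Corollary \ref{C:widths}, it
lies between $1/2$ and $1$.
\end{problem}

\begin{thebibliography}{GMM22}

\bibitem[Bou82]{Bou82} J.~Bourgain, A remark on finite dimensional
$P_\lambda$-spaces, {\it Studia Math.} {\bf 72} (1982), 285--289.

\bibitem[BKT89]{BKT89} J.~Bourgain, N.\,J.~Kalton, L.~Tzafriri, Geometry
of finite dimensional subspaces and quotients of $L_p$, in: {\it Geometric
Aspects of Functional Analysis (1987--88)}, Lecture Notes in Math. 1376,
Springer, 1989, 138--175.

\bibitem[CP88]{CP88} B.~Carl, A.~Pajor, Gelfand numbers of operators with
values in a Hilbert space, {\it Invent. Math.} {\bf 94} (1988), 479--504.

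\bibitem[Dav77]{Dav77} W.\,J.~Davis, A characterization of $P_1$ spaces,
{\it J. Approx. Theory} {\bf 21} (1977), 315--318.

\bibitem[GG71]{GG71} D.\,J.\,H.~Garling, Y.~Gordon, Relations between some
constants associated with finite dimensional Banach spaces, {\it Israel J.
Math.} {\bf 9} (1971), 346--361.

\bibitem[GG84]{GG84} A.\,Yu.~Garnaev, E.\,D.~Gluskin, The widths of a
Euclidean ball, {\it Dokl. Akad. Nauk SSSR} {\bf 277} (1984), 1048--1052.

\bibitem[GMM22]{GMM22} V.~Guruswami, P.~Manohar, J.~Mosheiff,
$\ell_p$-spread and restricted isometry properties of random sparse
biregular matrices, in: {\it 37th Computational Complexity Conference},
2022.

\bibitem[Ism74]{Ism74} R.\,S.~Ismagilov, Diameters of sets in normed
linear spaces and the approximation of functions by trigonometric
polynomials, {\it Russian Math. Surveys} {\bf 29} (1974), no.~3, 169--186.

\bibitem[JL84]{JL84} W.\,B.~Johnson, J.~Lindenstrauss, Extensions of
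Lipschitz mappings into a Hilbert space, {\it Contemp. Math.} {\bf 26}
(1984), 189--206.

\bibitem[JS03]{JS03} W.\,B.~Johnson, G.~Schechtman, Very tight embeddings
of subspaces of $L_p$, $1\le p<2$, into $\ell_p^n$, {\it Geom. Funct.
Anal.} {\bf 13} (2003), 845--851.

\bibitem[KS71]{KS71} M.\,I.~Kadets, M.\,G.~Snobar, Some functionals over a
compact Minkowski space, {\it Math. Notes} {\bf 10} (1971), 694--696.

\bibitem[Kob26]{Kob26} T.~Kobos, A simple proof of the characterization of
$\ell_\infty^n$ by norm-one projections and a stability estimate,
arXiv:2611.19902.

\bibitem[OO13]{OO13} T.~Oikhberg, M.\,I.~Ostrovskii, Dependence of
Kolmogorov widths on the ambient space, {\it Zh. Mat. Fiz. Anal. Geom.}
{\bf 9} (2013), 25--50.

\bibitem[Oli16]{Oli16} R.\,I.~Oliveira, The lower tail of random quadratic
forms with applications to ordinary least squares, {\it Probab. Theory
Related Fields} {\bf 166} (2016), 1175--1194.

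\bibitem[Ost10]{Ost10} M.\,I.~Ostrovskii, Asymptotic properties of
Kolmogorov widths, {\it Bull. Aust. Math. Soc.} {\bf 82} (2010), 71--78.

\bibitem[RR26]{RR26} V.~Reis, T.~Rothvoss, Linear-size $\ell_1$
sparsifiers, arXiv:2606.28147.

\bibitem[SS96]{SS96} M.~Sipser, D.\,A.~Spielman, Expander codes, {\it IEEE
Trans. Inform. Theory} {\bf 42} (1996), 1710--1722.

\bibitem[Tal90]{Tal90} M.~Talagrand, Embedding subspaces of $L_1$ into
$\ell_1^N$, {\it Proc. Amer. Math. Soc.} {\bf 108} (1990), 363--369.

\bibitem[Tik60]{Tik60} V.\,M.~Tikhomirov, Diameters of sets in function
spaces and the theory of best approximations, {\it Russian Math. Surveys}
{\bf 15} (1960), no.~3, 75--111.

\bibitem[Tom89]{Tom89} N.~Tomczak-Jaegermann, {\it Banach--Mazur Distances
and Finite-Dimensional Operator Ideals}, Longman, Harlow, 1989.

\bibitem[Tro12]{Tro12} J.\,A.~Tropp, User-friendly tail bounds for sums of
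random matrices, {\it Found. Comput. Math.} {\bf 12} (2012), 389--434.

\end{thebibliography}

\end{document}
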